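# A short proof of the comparison principle for Hamilton–Jacobi–Bellman equations on stratified domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Barles–Chasseigne comparison theorem for semicontinuous sub- and supersolutions of Hamilton–Jacobi–Bellman equations with discontinuities of any codimension. The proof uses no trajectories, no dynamic programming and no earlier comparison theorem. The new step is to take the minimum of the subsolution and a smooth subsolution, which turns the latter into a test function. It also shows that Lipschitz subsolutions need neither normal controllability nor tangential continuity.

## 1. Introduction

**Known results.** Bressan and Hong [BH] introduced control problems on stratified domains and proved comparison for subsolutions with extra regularity. Barles and Chasseigne [BC, Theorem 5.2] treated semicontinuous sub- and supersolutions, building on the codimension-one case [BBC]. Their corrigendum [BC2] adds a missing condition on the subsolution. Their proof combines:

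1. a reduction from global to local comparison;
2. the classical comparison theorem on the top stratum;
3. a super-dynamic programming principle;
4. a sub-dynamic programming principle, obtained from exit-time problems;
5. a tangential sup-convolution, followed by a tangential mollification;
6. an alternative describing optimal trajectories near a stratum;
7. an induction on the dimension of the strata.

The version in their book [BC3, Chapter 19], the most streamlined I know, allows more general data and keeps this architecture. Jerhaoui and Zidani [JZ] prove a comparison principle under different hypotheses by nonsmooth analysis. Purely PDE proofs are known in codimension one [IM, BBCI].

**What is new.** The proof below has two steps.

- Proposition 3 proves local comparison for Lipschitz subsolutions by an elementary argument. This step is new. It replaces items 2, 3, 4 and 6, and reduces item 7 to choosing a counterexample on a stratum of maximal dimension.
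- Proposition 4 reduces the general case to the Lipschitz case. It uses the tangential sup-convolution of [BBC, BC], for which we give a full proof. The result need not be smooth along the strata.

Item 1 is not needed. The whole proof is in Sections 3–5.

As printed, [BC, Theorem 5.2] is false. It needs the correction of [BC2] and two further amendments, all listed in Section 2. The appendix shows by counterexamples that none of the three can be dropped. For Lipschitz subsolutions none is needed (Theorem 2).

## 2. Setting and statements

### Hypotheses

Write $z=(x,t)\in\mathbb R^N\times[0,T]$.

**(B)** $\mathbf{BL}(z)$ is a nonempty compact convex set of pairs $(b,l)\in\mathbb R^N\times\mathbb R$ with $|b|,|l|\le\Lambda$, and $z\mapsto\mathbf{BL}(z)$ is upper semicontinuous (usc). We set $\mathbf{BL}(x,t)=\mathbf{BL}(x,T)$ for $t>T$, and
$$H(z,p)=\max\{-b\cdot p-l:\ (b,l)\in\mathbf{BL}(z)\}.$$

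**(S)** $\mathbb R^N$ is the disjoint union of embedded $C^1$ submanifolds $M^j$ of dimension $j=0,\dots,N$, possibly empty. Each set $M^0\cup\dots\cup M^j$ is closed. Each tangential Hamiltonian
$$H^j(z,p)=\max\{-b\cdot p-l:\ (b,l)\in\mathbf{BL}(z),\ b\in T_xM^j\}$$
is finite and continuous on $M^j\times[0,T]\times\mathbb R^N$.

**(A)** Every $\bar x\in M^k$ is the origin of $C^1$ coordinates on a ball $B$ with the following properties. All strata are locally affine, $B$ meets no stratum of dimension less than $k$, and $M^k\cap B=V_k\cap B$ for a linear subspace $V_k$. Write $p=p_\top+p_\perp\in V_k\oplus V_k^\perp$. There are $C,\delta>0$ and a modulus $m$, depending on $\bar x$, such that for all $z=(y,t)$ with $y\in M^j\cap B$ and all $p\in T_yM^j$:

- **(P)** *Product structure:* $(y+V_k)\cap B\subset M^j$.
- **(NC)** *Normal controllability:* if $j>k$, then $H^j(z,p)\ge\delta|p_\perp|-C(1+|p_\top|)$.
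- **(TC)** *Tangential continuity:* if $h=(h_x,h_t)\in V_k\times\mathbb R$ and $z+h\in B\times[0,\infty)$, then
$$|H^j(z+h,p)-H^j(z,p)|\le C|h|\,|p|+m(|h|).$$
When $k=N$, the factor $|h|$ in front of $|p|$ may be weakened to $|h_x|+m(|h_t|)$.

A change of coordinates $\Psi$ replaces $b$ by $D\Psi(x)b$. Locally it preserves (B), (S) and all the notions of solution below.

### Solutions

Put $S^j=M^j\times\mathbb R$. For $P=(p,\tau)\in\mathbb R^{N+1}$, put
$$F(z,P)=\tau+H(z,p),\qquad F^j(z,P)=\tau+H^j(z,p).$$
These functions are convex and uniformly Lipschitz in $P$. Moreover $F$ is usc, $F^j\le F$, and $F^j(z,P)$ depends only on the component of $P$ tangent to $S^j$. We write $D$ for the space-time gradient and $D_j$ for the gradient of the restriction to $S^j$. The open space-time ball of radius $r$ about $0$ is $B_r$.

Test functions $\psi$ are $C^1$. By the usual approximation, smooth ones give the same supersolutions.

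- A lower semicontinuous (lsc) function $v$ is a **supersolution** if $F(z,D\psi(z))\ge0$ at every local minimum $z$ of $v-\psi$.
- A usc function $u$ is a **subsolution** if, for every $j$, $F^j(z,D\psi(z))\le0$ at every local maximum $z$ of $(u-\psi)|_{S^j}$.

The second definition does not link the different strata. Either of the following conditions does.

**(I)** $F_*(z,D\psi(z))\le0$ at every local maximum $z$ of $u-\psi$, where $F_*$ is the lsc envelope of $F$.

**(R)** At every $z\notin S^N$, $u(z)=\limsup_{S^N\ni z'\to z}u(z')$. At points of $S^{N-1}$ this holds from each of the two sides.

Condition (I) is Ishii's inequality, added in [BC2]. Condition (R) is the notion of regular subsolution used in [BC3]. A subsolution is **strict** if its inequalities, including (I) when assumed, hold with some $-\eta<0$ in place of $0$.

### Results

Let $\Omega\subset\mathbb R^N$ be any open set and let $0\le t_1<t_2\le T$. Put $Q=\Omega\times(t_1,t_2]$ and $\partial_pQ=\overline Q\setminus Q$. As in [BC], the inequalities are imposed up to the final time. Let $u$ be bounded and usc on $\overline Q$. Let $v$ be bounded and lsc on $\overline Q$, and a supersolution in $Q$.

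**Theorem 1.** *Assume (B), (S) and (A). If $u$ is a subsolution in $Q$ satisfying (I) or (R), then*
$$\sup_{\overline Q}(u-v)=\sup_{\partial_pQ}(u-v).\tag{1}$$

**Theorem 2.** *Assume only (B) and (S). Suppose that $u$ is locally Lipschitz in $Q$ and that, for every $j$, $F^j(z,D_ju(z))\le0$ almost everywhere on $S^j\cap Q$ for surface measure. Then (1) holds. In particular, it holds for every locally Lipschitz subsolution.*

Theorem 1 is [BC, Theorem 5.2] with three amendments.

1. We assume (I), as in the authors' corrigendum, or alternatively (R). See Example 1.
2. The printed (TC) allows the factor $|h_x|+m(|h_t|)$ also for $k<N$. Comparison then fails, even under (I) and (R). See Example 2.
3. Property (P) is the conclusion of [BC, Lemma 3.2]. It holds when the frontier condition of [BC] is imposed on connected components of strata, as we prove in Lemma 5. If that condition is imposed only on the whole sets $M^j$, both (P) and comparison can fail. See Example 3.

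### Tools

We use Rademacher's theorem, separation of convex sets, and two standard facts.

**(F1)** A continuous function that is differentiable at a point is touched from above there by a $C^1$ function [E, §10.1.2].

**(F2)** Let $f$ be bounded and usc on a convex open set. If $|D\psi|\le L$ at every local maximum of $f-\psi$, for every test function $\psi$, then $f$ is $L$-Lipschitz.

To see (F2), take $L'>L$ and maximise
$$f(z)-L'|z-z_0|-c(|z-z_0|-\rho)_+^2$$
over a small ball $|z-z_0|\le2\rho$. For large $c$ the maximum is not on the sphere, so by the hypothesis it is at $z_0$. Hence $f(z)\le f(z_0)+L'|z-z_0|$ for $|z-z_0|\le\rho$, and (F2) follows.

## 3. Lipschitz subsolutions

Call $u$ a **strict a.e. subsolution** in an open set if it is locally Lipschitz and, for some $\eta>0$,
$$F^j(z,D_ju(z))\le-\eta\quad\text{a.e. on each }S^j.$$
The minimum of two such functions is again one. Indeed, at almost every point of $S^j$ all three restrictions are differentiable. There the minimum touches one of the two functions from below, so it has the same gradient. This stability is classical for convex Hamilton–Jacobi equations.

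**Proposition 3.** *Assume (B) and (S). Let $v$ be a supersolution in an open set $O$, and let $u$ be a strict a.e. subsolution near $\bar z\in O$. Then $u-v$ has no local maximum at $\bar z$.*

**Proof.** Suppose otherwise. For this $v$, choose a counterexample $(u,\bar z)$ with $\bar z\in S^k$ and **$k$ as large as possible**.

Straighten $M^k$ and translate time, so that $\bar z=0$ and, near $0$, $S^k$ is a linear subspace $V=V_k\times\mathbb R$. By (S), no lower stratum comes near $0$. Let $\pi$ be the orthogonal projection onto $V$.

Add constants to $u$ and $v$, and subtract $|z|^2$ from $u$. Then $u$ is still a strict a.e. subsolution near $0$, with some constant $\eta$ and Lipschitz constant $L$, and
$$u(0)=v(0)=0,\qquad u\le v-|z|^2\quad\text{near }0.\tag{2}$$

*Step 1: lifting tangential gradients.* Since $F^k$ is continuous, at almost every point of $V$ near $0$ the gradient $D_ku$ lies in the compact convex set
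$$G=\{P\in V:\ |P|\le L,\ F^k(0,P)\le-\eta/2\}.$$

For each $P=(p,\tau)\in G$ there is $q\in V^\perp$ with $F(0,P+q)<0$. This duality also appears in [BC, proof of Lemma 5.9]. To prove it, note that the compact convex set
$$\{(b_\perp,\ \tau-b\cdot p-l):\ (b,l)\in\mathbf{BL}(0)\}$$
misses the closed ray $\{0\}\times[0,\infty)$. Strict separation gives $q\in V^\perp$ and $\sigma\ge0$ such that
$$\sigma(\tau-b\cdot p-l)-q\cdot b_\perp<0\quad\text{on }\mathbf{BL}(0).$$
Some $b$ has $b_\perp=0$, because $H^k$ is finite. So $\sigma>0$, and we normalise $\sigma=1$.

The open convex sets $W_i=\{P:|P|<i,\ F(0,P)<-1/i\}$ increase with $i$, and we have just shown that the open sets $\pi W_i$ cover $G$. Hence $G\subset\pi K$ for one compact convex set $K=\overline{W_i}$. Since $F$ is usc, there is $\theta>0$ such that, for all small $r$,
$$F\le-\theta\quad\text{on }\overline B_r\times K.\tag{3}$$
Fix $r$ so small that all the local statements above hold in a neighbourhood of $\overline B_r$.

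*Step 2: smooth subsolutions.* Let $\phi(z)=\min_{P\in K}P\cdot z$. Mollifications of $u|_V$ have their gradients in $G$. Integrating them along $[0,z]$ and passing to the limit gives
$$u(z)\ge\min_{P\in G}P\cdot z\ge\phi(z)\quad\text{for }z\in V\cap\overline B_r.\tag{4}$$

The function $\phi$ is Lipschitz and $D\phi\in K$ almost everywhere. So its mollifications $\phi_n$ converge to it uniformly, and $D\phi_n\in K$ everywhere. By (3) and $F^j\le F$, each $\phi_n$ is a strict a.e. subsolution in $B_r$.

*Step 3: the minimum.* It follows that
$$w_n=\min\big(\phi_n,\ u+r^2/2\big)$$
is a strict a.e. subsolution in $B_r$. Let $z_n$ maximise the usc function $w_n-v$ over $\overline B_r$.

We have $(w_n-v)(0)\to0$, while $w_n-v\le-r^2/2$ on $\partial B_r$ by (2). So $z_n\in B_r$ for large $n$, and $(w_n,z_n)$ is another counterexample. **By the maximality of $k$, $z_n\in V$.** Now (2) and (4) give
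$$(w_n-v)(0)\le(w_n-v)(z_n)\le\phi_n(z_n)-u(z_n)-|z_n|^2\le\|\phi_n-\phi\|_\infty-|z_n|^2.$$
Thus $z_n\to0$. Therefore $\phi_n(z_n)\to0$, whereas $u(z_n)+r^2/2\to r^2/2$.

For large $n$, then, $w_n=\phi_n$ in a neighbourhood of $z_n$, so $v-\phi_n$ has a local minimum at $z_n$. The supersolution inequality gives $F(z_n,D\phi_n(z_n))\ge0$. This contradicts (3). ∎

## 4. Reduction to Lipschitz subsolutions

**Proposition 4.** *Assume (B), (S) and (A). Let $u$ be a bounded strict subsolution near $\bar z\in S^k$, satisfying (I) or (R). Then, on a neighbourhood of $\bar z$, $u$ is the decreasing pointwise limit of strict a.e. subsolutions.*

**Proof.** Use the coordinates of (A), with $\bar z=0$, and take $r$ so small that all hypotheses hold on $B_{3r}$. Let $V=V_k\times\mathbb R$, and let $\pi$ be the orthogonal projection onto $V$. There is $C_0\ge1$ such that, for $P$ tangent to $S^j$ at $z\in B_{3r}$,
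$$F^j(z,P)\le0\quad\Longrightarrow\quad|P|\le C_0(1+|\pi P|).\tag{5}$$
For $j>k$ this follows from (NC), and for $j=k$ we have $P=\pi P$.

Put $\lambda=2CC_0$ and $g(z,h)=e^{\lambda t}|h|^2/\varepsilon$. For $z\in B_{2r}$ define
$$u_\varepsilon(z)=\max_{h\in V,\ |h|\le r}\big[u(z+h)-g(z,h)\big].$$
This function is bounded and usc, and $u_\varepsilon\ge u$. Every maximiser satisfies $g\le\operatorname{osc}u$, so $|h|=O(\sqrt\varepsilon)$ uniformly. Hence $u_\varepsilon\downarrow u$ as $\varepsilon\downarrow0$, and $|h|<r$ for small $\varepsilon$.

*Step 1: the inequalities.* Suppose $(u_\varepsilon-\psi)|_{S^j}$ has a local maximum at $z$. Let $h$ be a maximiser for $u_\varepsilon(z)$, and write
$$g=g(z,h),\qquad P=D_j\psi(z),\qquad P'=P+(0,\lambda g).$$
The function
$$(z',h')\mapsto u(z'+h')-g(z',h')-\psi(z')$$
has a local maximum on $S^j\times V$ at $(z,h)$. By (P), translations along $V$ preserve $S^j$ in $B_{3r}$. We may therefore vary $z'$ first with $h'$ fixed, and then along $V$ with $z'+h'$ fixed. These two variations give
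$$F^j(z+h,P')\le-\eta,\qquad\pi P'=2e^{\lambda t}h/\varepsilon.\tag{6}$$

By (5) and (6), $|h||P'|\le C_0(|h|+2g)$. Hence (TC) and the choice of $\lambda$ give, for small $\varepsilon$,
$$F^j(z,P)=F^j(z,P')-\lambda g\le-\eta+CC_0|h|+m(|h|)\le-\eta/2.\tag{7}$$
Also by (5) and (6), $|P|\le L$ for a constant $L$ that depends on $\varepsilon$ but not on $z$ or $\psi$.

If $k=N$ and only the weaker form of (TC) holds, replace $|h|^2/\varepsilon$ by $|h_x|^2/\varepsilon+h_t^2/\varepsilon'$. Let $\varepsilon$ and $\varepsilon'\le\varepsilon$ decrease to $0$ along sequences, with $\varepsilon'$ so small that $m(|h_t|)\le\varepsilon$ for all maximisers. The space part of $P'$ is then $p=2e^{\lambda t}h_x/\varepsilon=O(\varepsilon^{-1/2})$. So $C(|h_x|+m(|h_t|))|p|\le\lambda g+O(\sqrt\varepsilon)$, and again $F^j(z,P)\le-\eta/2$ and $|P|\le L$.

By (7), (F1) and Rademacher's theorem, it remains only to show that $u_\varepsilon$ is Lipschitz.

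*Step 2: Lipschitz continuity under (I).* The function $H$ is usc and equals $H^N$ on the dense stratum $M^N$. So, if $k<N$, the continuous lower bound in (NC) holds for $H$ everywhere in $B$, and hence for $H_*$. Thus (5) holds for $F_*$ and all $P$; for $k=N$ this is trivial.

At an unrestricted local maximum of $u_\varepsilon-\psi$, the same two variations give (6) with $F_*$ in place of $F^j$ and $P=D\psi(z)$. Hence $|D\psi(z)|\le L$, and (F2) applies.

*Step 2′: Lipschitz continuity under (R).* First, $u_\varepsilon$ inherits (R). Let $h$ be a maximiser at $z\notin S^N$, and choose $\zeta_n\to z+h$ in $S^N$ with $u(\zeta_n)\to u(z+h)$. Then $\zeta_n-h\in S^N$ by (P), and $\liminf u_\varepsilon(\zeta_n-h)\ge u_\varepsilon(z)$. The same argument works on either side of $S^{N-1}$.

By Step 1 and (F2), $u_\varepsilon$ is $L$-Lipschitz on convex open subsets of $S^N$. Near a point of $S^{N-1}$ it is therefore $L$-Lipschitz on two open half-balls. By (R), it is $L$-Lipschitz on the whole ball.

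The remaining closed set $\Sigma=\bigcup_{j\le N-2}S^j$ lies in countably many affine subspaces of codimension at least two, so almost every segment misses it. Hence $u_\varepsilon$ is $L$-Lipschitz on $B_{2r}\setminus\Sigma$. By (R), it agrees on $\Sigma$ with its Lipschitz extension. ∎

## 5. Proof of Theorems 1 and 2

For $\alpha>0$ put
$$\tilde u=u-\alpha\Big((\Lambda+1)t+\sqrt{1+|x|^2}\Big).$$
Since $|b|\le\Lambda$, the function $\tilde u$ satisfies the hypotheses on $u$ locally, with $-\alpha$ in place of $0$. The usc function $\tilde u-v$ attains its maximum over $\overline Q$ at some point $\bar z$. It suffices to show that $\bar z\in\partial_pQ$. Then $\tilde u-v\le\sup_{\partial_pQ}(u-v)$, and letting $\alpha\to0$ gives (1).

Suppose that $\bar z\in Q$. If $\bar z$ lies at the final time, extend both functions to $t>t_2$ near $\bar z$ by
$$v=c+(\Lambda+1)t,\qquad
\tilde u=\begin{cases}-c-(\Lambda+1)t&\text{for Theorem 1},\\ \tilde u(x,t_2)-c(t-t_2)&\text{for Theorem 2}.\end{cases}$$
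For large $c$, this preserves semicontinuity, condition (R) and the local maximum at $\bar z$. The inequalities hold for $t>t_2$ by (B). They persist at $t=t_2$, because a two-sided local extremum is also a one-sided one. So we may assume that the hypotheses hold in a full neighbourhood of $\bar z$.

For Theorem 2, this contradicts Proposition 3.

For Theorem 1, subtract $|z-\bar z|^2$ from $\tilde u$. It remains a strict subsolution near $\bar z$, and the maximum becomes strict. Let $u_\varepsilon\downarrow\tilde u$ be given by Proposition 4. The open sets
$$\{u_\varepsilon-v<(\tilde u-v)(\bar z)\}$$
increase as $\varepsilon\downarrow0$ and cover a small sphere about $\bar z$, so one of them contains that sphere. Since $u_\varepsilon(\bar z)\ge\tilde u(\bar z)$, the corresponding function $u_\varepsilon-v$ has a local maximum inside the sphere. This contradicts Proposition 3. ∎

## Appendix. The three amendments

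Nothing here is used in Sections 3–5.

### The product structure

**Lemma 5.** *Suppose the strata are locally affine and each $M^0\cup\dots\cup M^j$ is closed. Suppose also that whenever a connected component of one stratum meets the closure of a component of another, it lies in that closure. Then (P) holds near every point.*

**Proof.** Let $0\in M^k$, and let $B$ be a ball about $0$ that meets no lower stratum and satisfies $M^k\cap B=V_k\cap B$. We show by induction on $j\ge k$, shrinking $B$, that $V_k\subset T_yM^j$ for all $y\in M^j\cap B$. The case $j=k$ is clear.

Let $j>k$. A component $\Gamma$ of $M^j\cap B$ is an open subset of an affine $j$-plane $E$. If $\Gamma\ne E\cap B$, it has a relative boundary point $y\in B$, and $y$ lies in a lower stratum. By hypothesis, the component of that stratum through $y$ lies in $E$. By induction, $V_k$ is parallel to $E$.

The components of the form $E\cap B$ stay away from $0$. Otherwise such planes $E_n$ would converge to a plane $E_\infty\ni0$ with $E_\infty\cap B\subset\overline{M^j}$. The lower strata have zero $j$-dimensional measure, so $E_\infty\cap B$ contains a point of $M^j$. Near that point $M^j$ is a single plane. Hence $E_n=E_\infty$ for large $n$, and $0\in M^j$, which is false. Shrinking $B$ removes these components and completes the induction.

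Every stratum now meets the convex set $(y+V_k)\cap B$ in a relatively open subset. By connectedness, this set lies in one stratum. ∎

### Counterexamples

In all three examples $\Omega=\mathbb R^N$ and the cost $l$ is zero. In each, $u\le v$ at the initial time but not later.

**Example 1: neither (I) nor (R).** This defect was reported in [BC2]. Take $N=1$, $M^0=\{0\}$ and velocities $b\in[-1,1]$. The function $u=\mathbf 1_{\{x\ge0\}}$ is locally constant on each stratum, so it is a subsolution. The function $v=1+\tanh(x-t)$ is a classical solution. We have $u\le v$ at $t=0$, but $u>v$ for $0\le x<t$.

**Example 2: a general modulus in time.** Take $N=1$ and $M^0=\{0\}$, with the time interval shifted to $[-1,1]$. Let $b\in[-a,a]$, where
$$a(x,t)=1+3\min\big(t^2,\ |x-t|/|t|\big),\qquad a(x,0)=1.$$
Then $H=a|p|$ and $H^0=0$. The function $a$ is continuous, satisfies $1\le a\le4$, and is locally Lipschitz away from $(0,0)$. So (NC) and the printed (TC) hold. At $\bar x=0$, where $V_0=\{0\}$, the printed (TC) asks only for uniform continuity in $t$.

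The curves $x=t$ and $x=t+t^3$ both solve $\dot x=a(x,t)$, and they cross at the origin. Put
$$u=\mathbf 1_{\{x\ge t\}},\qquad v=\mathbf 1_{\{x>t+t^3\}}.$$
A test function touching $u$ from above on the first curve has $\psi_x\ge0$ and $\psi_t+a\psi_x\le0$. One touching $v$ from below on the second curve has $\psi_t+a\psi_x\ge0$. Elsewhere both functions are locally constant, and $u(0,\cdot)$ is nonincreasing.

Thus $u$ is a subsolution satisfying (I) and (R), and $v$ is a supersolution. We have $u\le v$ at $t=-1$, but $u-v=1$ for $0<t\le x\le t+t^3$.

**Example 3: no product structure.** In $\mathbb R^4$ write $x=(x_1,x')$ and $\rho=|x'|$. Let
$$M^1=\mathbb Re_1,\qquad\Pi=\operatorname{span}(e_3,e_4)\setminus\{0\},\qquad M^2=\big(\operatorname{span}(e_1,e_2)\setminus M^1\big)\cup\Pi,$$
and let $M^4$ be the rest. Since $M^1\subset\overline{M^2}$, the printed axioms (AFS) of [BC] hold, but (P) fails at $0$.

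Allow the velocities with $|b_1|\le1$, $|b'|\le1$ and $b_1\ge-\rho$. Outside $M^1\cup\Pi$, require also that $b_1\ge b'\cdot x'/\rho$. Then (B) and (S) hold.

Condition (TC) holds because each $H^j$ is locally Lipschitz on its stratum, and takes equal values at points of that stratum differing by a multiple of $e_1$. Condition (NC) holds at points outside $\Pi$, because every $(1,b')$ with $|b'|\le1$ is allowed. It holds at $x\in\Pi$, because a fixed ball about the tangent vector $(0,-x'/(2\rho))$ is allowed at all nearby points.

Let $u=\mathbf 1_{\{x_1\ge\rho\}}$, which satisfies (R). It is a subsolution satisfying (I), for the following reasons.

- Near $\Pi$, $u$ vanishes. On $M^1$, $u$ is nondecreasing and $b_1\ge0$.
- Where $x_1=\rho>0$, spatial test gradients are nonnegative multiples of $(1,-x'/\rho)$, so $b\cdot p\ge0$.
- At $x=0$, unrestricted test gradients satisfy $p_1\ge|p'|$. Write $p'=-|p'|e$ with $|e|=1$, and let $y\to0$ in $M^4$ with $y'/|y'|\to e$. Velocities at $y$ satisfy $b\cdot p\ge b_1(p_1-|p'|)-o(1)\ge-o(1)$. Hence $H_*\le0$.

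On $0\le t\le2$, let $v=0$ on the line $x=(1-t)e_3$ and $v=1$ elsewhere. This is a supersolution, because $b=e_3$ is allowed along that line. We have $u\le v$ at $t=0$, but $u(0,1)=1>0=v(0,1)$.
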